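\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\hk}{hyperk\"ahler }

\title[Large symplectic submanifolds and fixed loci]{Large symplectic submanifolds of hyperk\"ahler manifolds and fixed loci of involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the \hk submanifolds of more than half the dimension in all known \hk manifolds. They exist only in Kummer type, where they are fixed components of involutions. In an arbitrary \hk manifold of dimension at least $c(c+3)$, we prove that every symplectic submanifold of codimension $c$ is a fixed component of a symplectic involution acting trivially on $H^2$. We also show that a manifold with a symplectic involution can be recovered from one infinitesimally rigid \hk fixed component, its normal bundle and its K\"ahler class, and we bound the dimension of fixed loci without any assumption on the deformation type.
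\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a \hk manifold, that is, a simply connected compact K\"ahler manifold with $H^0(X,\Omega^2_X)$ spanned by a symplectic form $\sigma$. We write $\dim X=2n$. All dimensions are complex, and submanifolds are closed, connected, of positive dimension and different from $X$. A submanifold is \emph{symplectic} if $\sigma$ restricts to a non-degenerate form on it. The basic examples are the components of fixed loci of finite symplectic groups.

Kamenova, Mongardi and Oblomkov \cite{KMO} enumerate these components for actions which come from a K3 or an abelian surface. The largest ones belong to involutions, and reach dimension $n$ in $K3^{[n]}$ type and $n+1$ in $n$-Kummer type. This leads to two questions. Are there other large symplectic submanifolds, perhaps of a new deformation type? And what remains true when $X$ is not known to come from a surface?

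\begin{defn}
A submanifold $Y\subset X$ is \emph{large} if $Y$ is itself a \hk manifold and $\dim Y\ge n+1$, or if $Y$ is symplectic and $\dim Y\ge n+2$.
\end{defn}

No group action and no compatibility with a metric are assumed. For the known deformation types we obtain a complete list.

\begin{theorem}\label{thm:1}
Let $X$ be of $K3^{[n]}$, $n$-Kummer, OG6 or OG10 type. Then $X$ contains a large submanifold if and only if it is of $n$-Kummer type with $n=2m-1\ge3$. In that case there are exactly $m^4$ large submanifolds. Each is of $K3^{[m]}$ type, and is a fixed component of a symplectic involution acting trivially on $H^2(X,\ZZ)$.
\end{theorem}

In particular, a symplectic submanifold of a known \hk manifold has dimension at most $n+1$. The next three results hold for every deformation type. The first produces an automorphism from a submanifold alone.

\begin{theorem}\label{thm:2}
Let $X$ be any \hk manifold.
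\begin{enumerate}
\item Every large submanifold of $X$ is a \hk manifold, and is trianalytic for every \hk metric on $X$.
\item Let $Y\subset X$ be a symplectic submanifold of codimension $c$. Suppose that
$$\dim X\ge c(c+3),$$
or that $c=2$ and $\dim X\ge 8$. Then $Y$ is a fixed component of a symplectic involution of $X$ acting trivially on $H^2(X,\ZZ)$.
\end{enumerate}
\end{theorem}

Thus, if $\operatorname{Aut}(X)$ acts faithfully on $H^2$, every symplectic submanifold has codimension greater than $\sqrt{2n}-3/2$. The method also shows that a single fixed component, even a K3 surface, can determine the ambient manifold.

\begin{theorem}\label{thm:3}
Let $(X,\iota)$ and $(X',\iota')$ be \hk manifolds with symplectic involutions and invariant K\"ahler classes $\omega$, $\omega'$. Let $Y$, $Y'$ be fixed components which are \hk manifolds, with normal bundles $N$, $N'$. Assume that $H^0(Y,N)=0$; this is automatic if $2\dim Y\ge\dim X$. Then every isomorphism $f\colon Y\to Y'$ with
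$$f^*(\omega'|_{Y'})=\omega|_Y,\qquad f^*N'\cong N$$
extends to an isomorphism $(X,\iota)\cong(X',\iota')$.
\end{theorem}

Finally, the dimension bounds visible in \cite{KMO} have a universal counterpart.

\begin{theorem}\label{thm:4}
Let $g$ be a symplectic automorphism of finite order of a \hk manifold of dimension $2n$. If $g$ has an eigenvalue of order $d>1$ on $H^2$, then every fixed component $Y$ satisfies
$$\dim Y\le\min\Big(n,\ \frac{4n}{\varphi(d)+2}\Big),$$
where $\varphi$ is Euler's function.
\end{theorem}

Equality holds for the natural involutions of $K3^{[2m]}$, and for the automorphism of order three of a fourfold which fixes an abelian surface, recalled in \cite[Section 2]{KMO}.

We do not prove the bound $\dim Y\le n+1$ for arbitrary $X$. We know no example satisfying the hypotheses of Theorem \ref{thm:2}(2), and that statement reduces the existence of one to a question about involutions. We also do not treat symplectic submanifolds of dimension exactly $n+1$ which are not \hk manifolds in the above sense.

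Fixed loci on moduli spaces were studied through equivariant categories by Beckmann and Oberdieck \cite{BO}, and the submanifolds of Theorem \ref{thm:1} are among the main components used by Floccari and Fu \cite{FF}. The closest earlier work concerns trianalytic subvarieties. Verbitsky introduced the Wirtinger criterion that we use \cite{V3}, and proved that a general manifold of $K3^{[n]}$ type has no proper subvarieties of positive dimension \cite{V2}. In the Kummer case we follow the reduction to subtori and Weyl groups of Kaledin and Verbitsky \cite{KV}. Soldatenkov and Verbitsky \cite{SV} restricted the absolutely trianalytic subvarieties of O'Grady's manifolds, leaving open, among others, the dimensions needed here. We regard the curvature as a cubic form with values in $(0,1)$-forms, as in \cite{Ka,HS}.

\section{Large submanifolds}\label{sec:large}

In this section we obtain the statements which need only cohomology. Let $q$ be the Beauville--Bogomolov--Fujiki form of $X$. Recall that
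$$H^*(X,\calO_X)=\CC[\bar\sigma]/(\bar\sigma^{n+1}),$$
and that $x^{n+1}=0$ for every $x\in H^2(X,\CC)$ with $q(x)=0$, see \cite{Bo}. For a symplectic submanifold $Y$ we always write
$$\dim Y=2m,\qquad \operatorname{codim}Y=2k,\qquad n=m+k.$$
The auxiliary lemma below is modelled on Hartshorne's proof of Barth's theorem \cite{Ha}.

\begin{lemma}\label{lem:gysin}
Let $Y\subset X$ be a symplectic submanifold.
\begin{enumerate}
\item $Y$ meets every symplectic submanifold of dimension at least $2k$.
\item If $m\ge k+2$, then $Y$ is a \hk manifold.
\end{enumerate}
\end{lemma}

\begin{proof}
The closed current $[Y]\wedge\sigma^m$ has type $(2n,2k)$. It therefore equals $\sigma^n\wedge e$ for a $\bar\partial$-closed $(0,2k)$-current $e$ supported on $Y$. Since $\int_Y\sigma^m\bar\sigma^m\ne0$, the class of $e$ is a non-zero multiple of $\bar\sigma^k$. Compactly supported Dolbeault cohomology can be computed with forms or with currents. So for any neighbourhood $U$ of $Y$, the class $\bar\sigma^k$ has a smooth representative $e_U$ with compact support in $U$. It thus restricts to zero on every submanifold disjoint from $Y$, which proves (1).

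Take $U$ tubular, and let $\alpha$ be a holomorphic $p$-form on $Y$, with $p=1$ or $2$. The closed form $\bar\alpha$ extends to a closed form on $U$, whose $(0,p)$-part $\beta$ is $\bar\partial$-closed. The form $e_U\wedge\beta$ defines a class in $H^{2k+p}(X,\calO_X)$ which restricts to $\bar\sigma^k\bar\alpha$. By Hodge theory on $Y$, we get $\sigma^k\wedge\alpha=0$ if $p=1$, and $\sigma^k\wedge(\alpha-\lambda\sigma)=0$ for some $\lambda\in\CC$ if $p=2$. Multiplication by $\sigma^k$ is pointwise injective on $p$-forms when $p+k\le m$. Hence $h^{1,0}(Y)=0$ and $h^{2,0}(Y)=1$. By \cite[Theorem 1]{Sc}, a compact K\"ahler holomorphic symplectic manifold with these Hodge numbers is simply connected.
\end{proof}

Each K\"ahler class on $X$ determines a \hk metric with complex structures $I,J,K$. A submanifold is \emph{trianalytic} if it is complex for all three.

\begin{proposition}\label{prop:tri}
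A large submanifold $Y$ is symplectic, is a \hk manifold, and is trianalytic for every \hk metric on $X$. The pull-back of $q_Y$ to $H^2(X)$ is a positive multiple of $q$. In particular $b_2(Y)\ge b_2(X)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:gysin}, $Y$ is a \hk manifold. It is not isotropic because $\dim Y>n$, so it is symplectic. If $q(x)=0$, then $x^{2m}=0$, and the Fujiki relation on $Y$ gives $q_Y(x|_Y)=0$. The quadric $q=0$ is irreducible, so $q_Y(x|_Y)=\mu q(x)$ for a constant $\mu$. Taking $x=\sigma+\bar\sigma$ shows that $\mu>0$.

For any \hk metric we have $q(\omega_I)=q(\omega_J)$. Hence
$$\int_Y\omega_J^{2m}=\int_Y\omega_I^{2m}=(2m)!\operatorname{vol}(Y).$$
By the equality case of Wirtinger's inequality, $Y$ is complex for $J$, and thus for $K$.
\end{proof}

\begin{remark}\label{rem:transport}
By the proposition, all members of a twistor family have the same large submanifolds. They also have the same automorphisms acting trivially on $H^2$, since these preserve the metric and $I,J,K$. Deformation equivalent \hk manifolds are joined by a chain of twistor families, see \cite[Section 1.1]{SV}. It is therefore enough to prove Theorem \ref{thm:1} for one manifold of each type.
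\end{remark}

\begin{proposition}\label{prop:ranks}
Let $g$ be a symplectic automorphism of finite order, and let $Y$ be a fixed component of dimension $2m$. Write $\Omega^1_X|_Y=\bigoplus V_\zeta$ for the eigenbundle decomposition. If $\zeta\neq1$ is an eigenvalue of $g$ on $H^2(X,\CC)$, then $\operatorname{rk}V_\zeta\ge m$. If $\zeta=-1$, then $\operatorname{rk}V_\zeta\ge2m$.
\end{proposition}

\begin{proof}
The bivector $\sigma^{-1}$ gives a pairing $\langle\, ,\rangle$ on $H^1(X,\Omega^1_X)$ with values in $H^2(X,\calO_X)$. Up to a non-zero constant, $\langle\alpha,\beta\rangle\sigma^n=\alpha\beta\sigma^{n-1}$. Multiplying by $\bar\sigma^{n-1}$ and integrating, we find $\langle\alpha,\beta\rangle=Cq(\alpha,\beta)\bar\sigma$ with $C\ne0$.

Choose eigenvectors $\alpha,\beta$ for $\zeta,\zeta^{-1}$ with $q(\alpha,\beta)\ne0$. They have type $(1,1)$, and they restrict to classes in $H^1(Y,V_\zeta)$ and $H^1(Y,V_{\zeta^{-1}})$. So $\bar\sigma|_Y$ has a Dolbeault representative which is locally a sum of $r=\operatorname{rk}V_\zeta$ products of two $(0,1)$-forms. Its $(r+1)$-st power vanishes, while $\bar\sigma^m|_Y\ne0$. Thus $r\ge m$. If $\zeta=-1$ we can take $\beta=\alpha$, and in a symplectic frame the sum has only $r/2$ terms.
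\end{proof}

\section{Computations of curvature}\label{sec:curv}

In this section we fix a \hk metric on $X$ and a trianalytic submanifold $Y$ which is a \hk manifold. We show that one component of the curvature decides whether $Y$ is fixed by an involution.

\subsection{Notation}
Write $T_X\otimes\CC=E\otimes H$, where $E=T^{1,0}_X$ and $H$ is flat and trivial of rank two. The bundle $E$ carries the form $\sigma$ and a compatible antilinear map $j$ with $j^2=-1$. Fix a basis $h_0,h_1$ of $H$ in which the metric is $\sigma\otimes\epsilon$, with $\epsilon$ skew and $\epsilon^{01}=1$. Let $\nabla^i_e$ be the covariant derivative along $e\otimes h_i$. Repeated derivatives are always understood tensorially. We use the standard identities
\begin{equation}\label{eq:comm}
\nabla^i_e\nabla^{l}_f-\nabla^{l}_f\nabla^i_e=\epsilon^{il}R(e,f),\qquad R(e,f)\in\mathfrak{sp}(E).
\end{equation}
The tensor $R(e,f,e',f')=\sigma(R(e,f)e',f')$ is totally symmetric and real with respect to $j$. By the Bianchi identity, $(\nabla^i_{e_1}R)(e_2,\dots,e_5)$ is symmetric in all five arguments.

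The submanifold $Y$ is totally geodesic, so there is a parallel splitting $E|_Y=E_Y\oplus N$. By \eqref{eq:comm}, the tensor bundles of $N$ are Hermite--Einstein of degree zero. Their holomorphic sections are therefore parallel. The components of $R|_Y$ with at least two arguments in $E_Y$ are determined by the curvatures of $E_Y$ and $N$, and the component with exactly one argument in $N$ vanishes. The two remaining components are
$$\gamma\in C^\infty(E_Y^\vee\otimes S^3N^\vee),\qquad \phi\in C^\infty(S^4N^\vee).$$
We identify $E_Y^\vee$ with $\Lambda^{0,1}_Y$. Then $\gamma$ is a $\bar\partial$-closed $(0,1)$-form with values in $S^3N^\vee$, representing a component of the restricted Atiyah class of $X$.

Let $e_a$ and $e^a$ be local frames of $E_Y$ with $\sigma(e_a,e^b)=\delta_a^b$. The tensor $\sum e_a\otimes e^a$ is skew and $R$ is symmetric, so \eqref{eq:comm} gives
\begin{equation}\label{eq:lap}
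\sum_a\nabla^i_{e_a}\nabla^l_{e^a}=\epsilon^{il}\Delta,
\end{equation}
where $\Delta$ is a non-zero constant multiple of the connection Laplacian on $Y$. As $Y$ is compact, sections killed by $\Delta$ are parallel.

Let $V$ be a parallel, $j$-invariant summand of an odd tensor power of $E^\vee|_Y$ or $E|_Y$. It inherits a symplectic form $\sigma_V$ and a quaternionic structure. Hence $V$-valued $(0,1)$-forms have the real structure $j\otimes j$. The full symplectic contraction of a real tensor with itself is its squared norm. So for a real form $\alpha$ we have
\begin{equation}\label{eq:norm}
\int_Y\sigma_V(\alpha\wedge\alpha)\wedge\bar\sigma^{m-1}\wedge\sigma^m=C\|\alpha\|^2_{L^2},
\end{equation}
with $C\neq0$ depending only on $m$. In particular, $\alpha=0$ if $\sigma_V(\alpha\wedge\alpha)$ is $\bar\partial$-exact.

\subsection{Vanishing statements}

\begin{lemma}\label{lem:H1}
If $V$ is as above and $\operatorname{rk}V<2m$, then every real $\bar\partial$-closed $(0,1)$-form with values in $V$ vanishes, and $H^1(Y,V)=0$.
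\end{lemma}

\begin{proof}
For such a form $\alpha$, the $m$-th power of $\sigma_V(\alpha\wedge\alpha)$ vanishes pointwise, because $\alpha$ has fewer than $2m$ components. Its class is a multiple of $\bar\sigma$, and $\bar\sigma^m\ne0$. The class is thus zero, and $\alpha=0$ by \eqref{eq:norm}.

By the Weitzenb\"ock formula, the Dolbeault Laplacian on $E_Y^\vee\otimes V$ is a real combination of $\nabla^*\nabla$ and contraction with the curvature of $V$. It commutes with $j\otimes j$, see also \cite{V1}. The harmonic forms are therefore spanned by real ones.
\end{proof}

\begin{lemma}\label{lem:H0}
If $m\ge k$, then $H^0(Y,N)=0$.
\end{lemma}

\begin{proof}
A non-zero section $v$ is parallel. Together with $jv$ it gives a splitting $N=\calO_Y^2\oplus N_1$ with $\operatorname{rk}N_1<2m$. Then $H^1(Y,N)=0$ by Lemma \ref{lem:H1}. By Kodaira's theorem \cite{Ko}, $Y$ moves in a family $Y_t\subset X$ with normal derivative $v$. As $v$ has no zeros, $Y_t$ is disjoint from $Y$ for small $t\ne0$. This contradicts Lemma \ref{lem:gysin}(1).
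\end{proof}

The next argument adapts to Dolbeault classes the Chern polynomial argument of Tango \cite{Ta}.

\begin{proposition}\label{prop:cubic}
If $m\ge2k(k+1)$, or if $k=1$ and $m\ge3$, then $\gamma=0$.
\end{proposition}

\begin{proof}
If $k=1$, then $S^3N^\vee$ has rank $4$, and Lemma \ref{lem:H1} applies for $m\ge3$.

In general, regard $\gamma$ as a map $P\colon N\to S^2N^\vee$ whose entries are $(0,1)$-forms. Let $Q$ be its transpose for the skew form on $N$ and the symmetric form on $S^2N^\vee$. The entries anticommute, so $\tr (QP)^i=-\tr (PQ)^i$ for $i\ge1$. Consequently
$$\det(1-zQP)\det(1-zPQ)=1$$
in the polynomial ring over the commutative algebra of $(0,\mathrm{even})$-forms. The bilinear form $\sigma(QPv,w)$ on $N$ is skew. Hence the first factor is the square of a Pfaffian, which has degree at most $k$ in $z$. The second factor has degree at most $\operatorname{rk}S^2N=k(2k+1)$.

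In the Pfaffian and in the second factor, the coefficient of $z^i$ is $\bar\partial$-closed, with class in $\CC\bar\sigma^i$. We obtain $p_1,p_2\in\CC[z]$ with constant term $1$ such that
$$\deg p_1\le k,\qquad\deg p_2\le k(2k+1),\qquad p_1^2p_2\equiv1\pmod{z^{m+1}}.$$
Differentiating gives $2p_1'p_2+p_1p_2'\equiv0\pmod{z^m}$. This polynomial has degree less than $2k(k+1)\le m$, so it is zero. Thus $p_1^2p_2$ is constant, and $p_1=1$. It follows that $\tr QP$ is $\bar\partial$-exact. It equals $\pm\sigma_{S^3N^\vee}(\gamma\wedge\gamma)$, so $\gamma=0$ by \eqref{eq:norm}.
\end{proof}

\subsection{The quartic component}

\begin{lemma}\label{lem:poisson}
For $v\in N$ we have
\begin{equation}\label{eq:poisson}
(\Delta\phi)(v,v,v,v)=3\sum_a\sigma\big(R(v,v)e_a,\,R(v,v)e^a\big).
\end{equation}
The right hand side depends only on $\gamma$ and on the curvature of $N$.
\end{lemma}

\begin{proof}
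By the Bianchi identity and \eqref{eq:comm}, the left hand side is
$$\sum_a(\nabla^0_{e_a}\nabla^1_vR)(e^a,v,v,v)=\sum_a(\nabla^1_v\nabla^0_{e_a}R)(e^a,v,v,v)+\sum_a\big(R(e_a,v)\cdot R\big)(e^a,v,v,v).$$
The first sum on the right vanishes, being symmetric in $e_a$ and $e^a$. In the second, the term containing $R(e_a,v)e^a$ vanishes for the same reason. Since $R(e_a,v)v=R(v,v)e_a$, what remains is $-3\sum R(v,v,e^a,R(v,v)e_a)$, which is \eqref{eq:poisson}.
\end{proof}

When $\gamma=0$, integrating \eqref{eq:poisson} gives the ``fundamental identity'' of Gaiotto and Witten \cite{GW}. We combine it with positivity, by an argument of Kempf--Ness type.

\begin{proposition}\label{prop:noinv}
Suppose that $\gamma=0$ and $H^0(Y,N)=0$. Then $S^rN^\vee$ has no non-zero parallel section for any $r\ge1$.
\end{proposition}

\begin{proof}
For $v,w\in N$, the operator $R(v,w)$ preserves $E_Y$. Denote its restriction by $F(vw)$. The right hand side of \eqref{eq:poisson} is $-3\tr F(vv)^2$.

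Let $N_0$ be a fibre of $N$, let $\mathfrak h$ be the holonomy algebra, and let $G$ be the closure of the holonomy group. Let $\mathcal P\to Y$ be the corresponding principal $G$-bundle of frames $p\colon N_0\to N_y$, with its natural measure. Define
$$\tau(\xi,\eta)=-\int_{\mathcal P}\tr\big(F(p\xi)F(p\eta)\big),\qquad \xi,\eta\in S^2N_0.$$
The form $-\tr$ is positive definite on the compact form of $\mathfrak{sp}(E_Y)$, so $\|\xi\|^2:=\tau(\xi,j\xi)\ge0$. By the Ambrose--Singer theorem,
\begin{equation}\label{eq:AS}
\|vw\|=0\iff\sigma(Av,w)=0\ \text{ for all }A\in\mathfrak h.
\end{equation}
The $G$-average of $v^4$ defines a parallel section of $S^4N$, and its pairing with $\Delta\phi$ has integral zero. Hence $\tau(vv,vv)=0$ for all $v\in N_0$. We polarize this identity and evaluate it on $v,w,jv,jw$. As $j(v\cdot jw)=-jv\cdot w$, the result is
\begin{equation}\label{eq:GW}
\|vw\|^2-\|v\cdot jw\|^2+\tau(v\cdot jv,\,w\cdot jw)=0.
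\end{equation}

Suppose that there is a non-zero $G$-invariant homogeneous polynomial of positive degree on $N_0$. Let $v$ maximize its absolute value on the unit sphere. Its differential at $v$ is a non-zero multiple of the Hermitian product with $v$, and kills $\mathfrak hv$. By \eqref{eq:AS}, this says that $\|v\cdot jv\|=0$. The last term of \eqref{eq:GW} then vanishes for all $w$.

Put $U=\mathfrak h_\CC v$. By \eqref{eq:AS} and \eqref{eq:GW}, the symplectic orthogonal $U^\perp$ is $j$-invariant. So $U$ is $j$-invariant, and $\sigma|_U$ is non-degenerate. On the other hand $jv\in U^\perp$, so $v\in U^\perp$. For $A,B\in\mathfrak h$ we get
$$2\sigma(Av,Bv)=\sigma([A,B]v,v)=0.$$
Thus $U$ is also isotropic, and $U=0$. Since $Y$ is simply connected, $v$ extends to a parallel section of $N$, a contradiction.
\end{proof}

\subsection{Recovering the ambient manifold}
Let $Y'\subset X'$ be a second pair of the same kind as $Y\subset X$.

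\begin{proposition}\label{prop:rigid}
Suppose that $\gamma=0$, $\gamma'=0$ and $H^0(Y,N)=0$. Let $f\colon Y\to Y'$ be an isometry preserving $I,J,K$, and let $u\colon N\to f^*N'$ be a parallel isomorphism preserving $\sigma$ and $j$. Then there is an isometry $X\to X'$ preserving $I,J,K$, which extends $f$ and induces $u$.
\end{proposition}

\begin{proof}
We identify $E|_Y$ with $E'|_{Y'}$ by $(df,u)$, and put
$$\psi_l=(\nabla^lR)|_Y-(\nabla^lR')|_{Y'}.$$
Here the derivatives are taken in all directions of the ambient manifolds. We prove by induction that $\psi_l=0$.

The only possibly non-zero component of $\psi_0$ is $\phi-\phi'$. It is killed by $\Delta$ by Lemma \ref{lem:poisson}. It is thus parallel, and vanishes by Proposition \ref{prop:noinv}.

Let $l\ge1$ and assume that $\psi_i=0$ for $i<l$. Exchanging two derivatives in $\nabla^lR$ or $\nabla^{l+1}R$ changes it by a universal quadratic expression in the $\nabla^iR$ with $i\le l-1$. These expressions agree for $X$ and $X'$, so $\psi_l$ and $\psi_{l+1}$ are symmetric in the derivatives. By the Bianchi identity they are then symmetric in all their $E$-arguments, and hence also in all their $H$-arguments.

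If one $E$-argument of $\psi_l$ lies in $E_Y$, we move it to the outermost derivative. We obtain a derivative of $\psi_{l-1}$ along $Y$, which is zero. Hence $\psi:=\psi_l$ is a section of $S^{l+4}N^\vee\otimes S^lH^\vee$. Write its components as $\psi^{iL}$, where $i\in\{0,1\}$ and $L$ denotes the other $l-1$ indices. The symmetry of $\psi_{l+1}$ gives
$$\nabla^1_e\psi^{0L}=\nabla^0_e\psi^{1L}\qquad(e\in E_Y).$$
By \eqref{eq:lap},
$$\Delta\psi^{0L}=\sum_a\nabla^0_{e_a}\nabla^1_{e^a}\psi^{0L}=\sum_a\nabla^0_{e_a}\nabla^0_{e^a}\psi^{1L}=0,$$
and in the same way $\Delta\psi^{1L}=0$. The components of $\psi$ are thus parallel sections of $S^{l+4}N^\vee$, and they vanish by Proposition \ref{prop:noinv}.

At a point of $Y$, the linear isometry $(df,u)$ therefore matches the curvature tensors and all their covariant derivatives. Both metrics are Einstein, hence real analytic, and both manifolds are complete and simply connected. So this linear isometry is the differential of a global isometry \cite[Chapter VI, \S\S6--7]{KN}. That isometry preserves the parallel tensors $I,J,K$. It agrees with $f$ along the geodesics of $Y$, and with $u$ by parallel transport.
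\end{proof}

\begin{theorem}\label{thm:criterion}
Suppose that $H^0(Y,N)=0$. Then $Y$ is a fixed component of an isometric symplectic involution of $X$ if and only if $\gamma=0$.
\end{theorem}

\begin{proof}
Such an involution preserves $R$ and acts by $-1$ on $N$, so $\gamma=-\gamma$. Conversely, apply Proposition \ref{prop:rigid} with $X'=X$, $f=\mathrm{id}$ and $u=-1$. The square of the resulting isometry has trivial differential at a fixed point, so it is the identity.
\end{proof}

\section{The known deformation types}\label{sec:known}

\subsection{Kummer case}
Let $A$ be a two-dimensional complex torus with $\operatorname{NS}(A)=0$ and $\operatorname{End}(A)=\ZZ$, and let $X=K_n(A)\subset A^{[n+1]}$. If $n+1=2m$ and $t\in A[m]$, the map $x\mapsto t-x$ induces a symplectic involution of $X$ which is trivial on $H^2$, see \cite{BNS}. Let $Y_t$ be the closure of the set of reduced subschemes
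$$\{x_1,t-x_1,\dots,x_m,t-x_m\}.$$
It is a fixed component of this involution, bimeromorphic to the Hilbert scheme of $m$ points on a Kummer surface. It is thus of $K3^{[m]}$ type, see \cite{KMO}. Different values of $t$ give different submanifolds.

\begin{proposition}\label{prop:kummer}
Every large submanifold $Y\subset K_n(A)$ is one of the $Y_t$.
\end{proposition}

\begin{proof}
We have $n+1\le2m<2n$, so $m\ge2$. A K\"ahler class of $A$ induces a class on $A^{(n+1)}$ whose pull-back to $X$ has positive square for $q$. By Proposition \ref{prop:tri}, its top power on $Y$ is non-zero. So $Y\to A^{(n+1)}$ is generically finite onto its image.

Let $Z\subset A^{n+1}$ be a component of the preimage of that image. No non-zero subquotient of $A^{n+1}$ is algebraic. By Ueno's theorem \cite[\S10]{Ue}, $Z$ is then a translate of a subtorus, which has the form $A\otimes\Lambda$ for a lattice $\Lambda$ of rank $m$. In particular $Z$ and $Y$ have algebraic dimension zero. Let $W$ be the group of automorphisms of $Z$ induced by permutations of the coordinates. Then $Z/W$ is the normalization of the image of $Y$, and we get a surjection $\pi\colon Y\to Z/W$.

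Each $W$-invariant quadratic form on $\Lambda_\RR$ defines an invariant holomorphic $2$-form on $Z$. As $Z/W$ has quotient singularities, it pulls back to a holomorphic $2$-form on $Y$. Since $H^0(Y,\Omega_Y^2)$ is spanned by a symplectic form, we draw two conclusions: the representation $\Lambda_\RR$ is irreducible, and $\pi$ is \'etale over the locus where $W$ acts freely.

The coordinates are affine maps $Z\to A$, and $W$ permutes them. The linear parts of an orbit of non-constant coordinates span $\Lambda^\vee_\RR$ and have sum zero. Such an orbit thus has at least $m+1$ elements. As $n+1\le2m$, the non-constant coordinates $x_1,\dots,x_s$ are distinct and form one orbit. Let $\ell_1,\dots,\ell_s$ be their linear parts. They span at least $m$ different lines, and each of these lines corresponds to the same number $d$ of indices. So $d\le2$.

Suppose that $d=2$. Then $s=2m=n+1$, and the $m$ lines are independent. Since $\sum\ell_i=0$, the two linear parts on each line are opposite. The sum of the corresponding two coordinates is a constant $t$. By transitivity $t$ is the same for all lines, and $mt=0$ because $Y\subset K_n(A)$. Hence $Y=Y_t$.

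It remains to exclude $d=1$. Suppose first that some coordinate is a constant $p$. Let $z$ be a general point of a component of $\{x_1=p\}\subset Z$. Then $x_i(z)\ne p$ for $2\le i\le s$. A non-trivial element of $W$ fixing $z$ would be a reflection taking $\ell_1$ to $-\ell_1$, which is impossible for $d=1$. So $\pi$ has a local section at $z$. Restrict it to a slice on which $x_1$ is a local coordinate, and keep the part of the subscheme supported near $p$. We obtain a flat family $\xi_x$, parametrized by a neighbourhood $D\subset A$ of $p$, with
$$\xi_x=\eta\sqcup\{x\}\qquad(x\ne p),$$
where $\eta$ is non-empty and supported at $p$. The scheme $\eta$ does not depend on $x$. Indeed, it defines a meromorphic map from $Y$ to a punctual Hilbert scheme, which is projective, and $Y$ has algebraic dimension zero. The kernel of $\calO_\xi\to\calO_{\eta\times D}$ is a line bundle on the diagonal copy of $D$ in $A\times D$. It is a quotient of the restriction of the ideal of $\eta\times D$ to the diagonal, which is $I_\eta|_D$. A surjection from a torsion free sheaf of rank one onto a line bundle is an isomorphism. But $I_\eta$ is not invertible, a contradiction.

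So $s=n+1$, and the general subscheme in $Y$ is reduced. The non-reduced ones form a divisor in $Y$, whereas $\{x_i=x_l\}$ is non-empty of codimension two in $Z$ for $i\ne l$. Hence $\pi$ is not \'etale over a general point of this locus, and $W$ contains an element whose linear part is the reflection in $\ell_i-\ell_l$. These reflections generate a Weyl group of rank $m$ which is transitive on the $\ell_i$. It is irreducible: otherwise the orbit would be a product, and some difference $\ell_i-\ell_l$ would not be proportional to a root. By the list of indices of parabolic subgroups, a non-zero orbit of at most $2m$ vectors of an irreducible Weyl group of rank $m$ is a regular simplex or consists of $m$ pairs of opposite vectors. As $d=1$, it is a simplex. Then $n+1=m+1$, contradicting $Y\ne X$.
\end{proof}

\subsection{O'Grady cases}
Let $Z$ be a \hk manifold of dimension $2d\ge4$, and let $q$ be a positive multiple of its quadratic form. Define $a_Z$ and $r_Z$ by
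$$\int_Zx^{2d}=a_Z(2d-1)!!\,q(x)^d,\qquad\int_Zc_2(Z)x^{2d-2}=24a_Zr_Z(2d-3)!!\,q(x)^{d-1}.$$
With $u=q(x)/2$, the Riemann--Roch polynomial is
\begin{equation}\label{eq:RR}
\int_Ze^x\td(Z)=\frac{a_Z}{d!}\big(u^d+2d\,r_Zu^{d-1}+\cdots\big).
\end{equation}
By Hitchin--Sawon \cite{HS} (see \cite[Section 2]{BS}) and Jiang \cite{Ji},
\begin{equation}\label{eq:HS}
0<\int_Z\td^{1/2}(Z)=\frac{a_Zr_Z^d}{d!}<1.
\end{equation}
For a large submanifold $Y\subset X$ we scale the form of $Y$ so that it pulls back to the form $q$ of $X$. We also define $r'$ by
$$\int_Yc_2(X)x^{2m-2}=24a_Yr'(2m-3)!!\,q(x)^{m-1},\qquad x=\sigma+\bar\sigma.$$

\begin{lemma}\label{lem:ineq}
We have $\frac12(3r'-r_X)\le r_Y\le r'$.
\end{lemma}

\begin{proof}
Let $\Lambda_Z$ be contraction with $\sigma^{-1}$ on $Z$, normalized by $\Lambda_Z\sigma=d$. If $\Gamma\in H^{2,2}(Z)$ and $\Lambda_Z\Gamma=\theta\bar\sigma$, then $d\,\Gamma\sigma^{d-1}=\theta\bar\sigma\sigma^d$. For $x=\sigma+\bar\sigma$ this gives
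$$\int_Z\Gamma x^{2d-2}=\frac{\theta}{2(2d-1)}\int_Zx^{2d}.$$
Hence, with the same constant $\kappa=48/q(\sigma+\bar\sigma)$,
$$\Lambda_Xc_2(X)=\kappa r_X\bar\sigma,\qquad\Lambda_Yc_2(Y)=\kappa r_Y\bar\sigma,\qquad\Lambda_Y(c_2(X)|_Y)=\kappa r'\bar\sigma.$$
Regard $R$ as a $(0,1)$-form with values in $(E^\vee)^{\otimes3}$. Then $\Lambda_Xc_2(X)$ is represented by a universal multiple of $\sigma^{\otimes3}(R\wedge R)$. On $Y$ this form splits as $\beta_0+3\beta_2+\beta_3$, where $\beta_i$ is the contribution of a summand with $i$ factors $N^\vee$ and $3-i$ factors $E_Y^\vee$. The other two classes are represented by $\beta_0$ and $\beta_0+\beta_2$. By \eqref{eq:norm} and $r_Y>0$, the classes of $\beta_2$ and $\beta_3$ are $\kappa r_2\bar\sigma$ and $\kappa r_3\bar\sigma$ with $r_2,r_3\ge0$. Thus $r_X=r_Y+3r_2+r_3$ and $r'=r_Y+r_2$.
\end{proof}

\begin{proposition}\label{prop:og}
Manifolds of OG6 and OG10 type have no large submanifolds.
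\end{proposition}

\begin{proof}
Let $Y$ be one, and put $b=b_2(X)$. We use the facts listed in the Appendix. The class $c_2(X)$ is a multiple of the dual form $q^\vee\in S^2H^2(X)$. Applying the Laplacian of $q$ to the Fujiki relation for $x\in H^2(X)$, we get
$$\int_Zq^\vee x^{2d-2}=a_Z(b+2d-2)(2d-3)!!\,q(x)^{d-1}\qquad\text{for }Z=X,Y.$$
So $r'=r_X(b+2m-2)/(b+2n-2)$. Lemma \ref{lem:ineq} leaves the following ranges.
\begin{center}
\vspace{6pt}
\begin{tabular}{|c|c|c|c|c|}\hline
Type of $X$ & $b$ & $r_X$ & $m$ & Range of $r_Y$\\\hline
OG6 & $8$ & $1$ & $2$ & $[3/4,\ 5/6]$\\\hline
OG10 & $24$ & $2$ & $3$ & $[13/8,\ 7/4]$\\\hline
OG10 & $24$ & $2$ & $4$ & $[29/16,\ 15/8]$\\\hline
\end{tabular}
\vspace{6pt}
\end{center}
The function $q/2$ takes every integer value on $H^2(X,\ZZ)$. By the index theorem, the polynomial \eqref{eq:RR} of $Y$ is therefore integer-valued. Its first two coefficients in the basis $\binom ui$ give
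$$a_Y\in\ZZ,\qquad a':=a_Y\Big(2r_Y+\frac{m-1}2\Big)\in\ZZ.$$

If $m=2$, then $b_2(Y)\ge8$, so $a_Yr_Y^2/2$ is $25/32$ or $5/6$. Thus $9/4\le a_Y\le80/27$, which is impossible for an integer.

If $m=3$, then \eqref{eq:HS} forces $a_Y=1$, and $a'\in[17/4,\,9/2]$ is not an integer.

If $m=4$, then \eqref{eq:HS} forces $a_Y\in\{1,2\}$. So $a'$ lies in $[41/8,\,21/4]$ or in $[41/4,\,21/2]$, and again it is not an integer.
\end{proof}

\section{Main results}

We now assemble the statements of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Remark \ref{rem:transport}, we may choose $X$ in its deformation class. A general manifold of $K3^{[n]}$ type has no proper subvarieties of positive dimension \cite{V2}. The O'Grady types are excluded by Proposition \ref{prop:og}. In Kummer type, Proposition \ref{prop:kummer} shows that the large submanifolds are the $Y_t$ with $t\in A[m]$. They occur exactly when $n=2m-1\ge3$, and there are $m^4$ of them.
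\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
The action on $H^2$ is defined over $\ZZ$, so every primitive $d$-th root of unity is an eigenvalue. Summing the ranks in Proposition \ref{prop:ranks} gives $2n-2m\ge\max(2,\varphi(d))\,m$, which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Part (1) is Proposition \ref{prop:tri}. In part (2) we have $c=2k$, and the hypothesis says that $m\ge2k(k+1)$, or that $k=1$ and $m\ge3$. In both cases $m\ge k+2$, so $Y$ is large. By part (1), Section \ref{sec:curv} applies for any \hk metric. Lemma \ref{lem:H0} gives $H^0(Y,N)=0$, and Proposition \ref{prop:cubic} gives $\gamma=0$. The involution exists by Theorem \ref{thm:criterion}. Since $\dim Y>n$, it acts trivially on $H^2$ by Theorem \ref{thm:4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Take the \hk metrics in the classes $\omega$ and $\omega'$. The involutions preserve these metrics and $I,J,K$. Hence $Y$ and $Y'$ are trianalytic, and $\gamma$ and $\gamma'$ vanish. The assertion about $H^0(Y,N)$ is Lemma \ref{lem:H0}.

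The induced metrics on $Y$ and $Y'$ are Ricci-flat, so $f$ is an isometry by Calabi's uniqueness theorem. After a rotation of $J',K'$ it preserves all three complex structures. A holomorphic isomorphism $N\cong f^*N'$ is parallel, since both bundles are Hermite--Einstein of degree zero. Their holonomy representations are thus isomorphic over $\CC$. Two quaternionic unitary representations which are isomorphic over $\CC$ are isomorphic as quaternionic unitary representations. We get a parallel isomorphism $u$ preserving $\sigma$ and $j$, and Proposition \ref{prop:rigid} extends $f$ to an isomorphism $\Phi\colon X\to X'$. The isometries $\Phi\iota$ and $\iota'\Phi$ agree to first order at a point of $Y$, so they are equal.
\end{proof}

\section*{Appendix: numerical invariants}

We list the known values used in Proposition \ref{prop:og}.

The lattices of OG6 and OG10 are even, have ranks $8$ and $24$, and contain a hyperbolic plane. By R\'ios Ortiz \cite{RO}, their Riemann--Roch polynomials are $4\binom{u+3}3$ and $\binom{u+6}5$. So \eqref{eq:RR} gives $r_X=1$ and $r_X=2$ respectively. In both cases $c_2(X)$ is a multiple of $q^\vee$, by Beckmann and Song \cite[Section 2]{BS}.

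By Guan \cite{Gu}, a \hk fourfold with $b_2\ge8$ has $(b_2,b_3)=(8,0)$ or $(23,0)$. On any \hk fourfold we have
$$c_4=48+12b_2-3b_3,\qquad3c_2^2-c_4=2160,\qquad\int\td^{1/2}=\frac{7c_2^2-4c_4}{5760}.$$
The last number is therefore $5/6$ or $25/32$ respectively.

\end{document}
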